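\documentclass[10pt, a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{A short proof of the linear sampling theorem\\ for cavities in a heat conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Heck, Nakamura and Wang which justifies the linear sampling method for cavities in a heat conductor. Reciprocity shows that the difference of the Neumann-to-Dirichlet maps has dense range. One weak compactness argument then gives the blowup of the densities, both for sampling points outside the cavities and for points approaching their boundary from inside. The proof uses no layer potentials, boundary coordinates or singular systems, and it works for Lipschitz boundaries in every dimension.
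\end{abstract}

\section{Introduction}

The linear sampling method locates an unknown object by solving one linear equation for each sampling point and inspecting the size of the solution. It was introduced for inverse scattering by Colton and Kirsch (\cite{CK}), and its justification was developed further by Arens and Lechleiter (\cite{AL}) and by Audibert and Haddar (\cite{AH}), among others. Heck, Nakamura and Wang (\cite{HNW}) carried it over to cavities in a heat conductor. Their method was later extended to inclusions and to Robin boundary conditions (\cite{NW13}, \cite{NW15}, \cite{NW17}). Our purpose is to simplify the proof of the main theorem of \cite{HNW}, which consists of Propositions 2.3 and 2.6 there.

Other reconstruction schemes for heat conductors include the probe method of Isakov et al.\ (\cite{IKN}), the enclosure method of Ikehata and Kawashita (\cite{IK}) and the factorization method of Guo et al.\ (\cite{GNW}).

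Let the conductor $\Omega\subset\mathbb R^n$ $(n\ge1)$ be a bounded domain, and let the cavities form a nonempty open set $D$ with $\overline D\subset\Omega$. Both sets have Lipschitz boundaries, with outward unit normal $\nu$. We put $E:=\Omega\setminus\overline D$ and assume that
\begin{equation}\label{geo}
\mbox{each component of $\mathbb R^n\setminus\overline D$ contains a point outside $\overline\Omega$.}
\end{equation}
This holds if $E$ is connected, as assumed in \cite{HNW}: every component meets $E$, so there is only one. It also holds for an interval $D$ when $n=1$. All functions are real valued, and $U_T:=U\times(0,T)$ for any set $U$.

For a bounded Lipschitz open set $U$, let
$$W(U):=\{u\in L^2((0,T);H^1(U)):\ \partial_tu\in L^2((0,T);H^1(U)^*),\ u|_{t=0}=0\},$$
$$\langle P_Uu,\psi\rangle:=\langle\partial_tu,\psi\rangle+\int_U\nabla u\cdot\nabla\psi\,dx,\qquad \psi\in H^1(U).$$
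Besides the trace and extension theorems for $H^1(U)$, we need two textbook facts.
\begin{itemize}
\item[(I)] The space $W(U)$ embeds continuously in $C([0,T];L^2(U))$, integration by parts in $t$ is valid, and $P_U:W(U)\to L^2((0,T);H^1(U)^*)$ is an isomorphism (\cite[\S\S25--26]{Wloka}).
\item[(II)] A distributional solution of the heat equation in an open set is smooth, and it is real analytic in $x$ for each $t$. On a compact subset, each of its derivatives is bounded by a constant times its $L^2$ norm (\cite[\S2.3.3]{Evans}, \cite[\S4.4]{Hor}).
\end{itemize}
A heat flux on $\partial U$ acts on $H^1(U)$ through the trace, and is thereby identified with an element of the range of $P_U$. A flux given on only one of the two parts $\partial\Omega$, $\partial D$ of $\partial E$ is taken to be zero on the other. We write
$$X:=L^2((0,T);H^{-1/2}(\partial\Omega)),\qquad Y:=L^2((0,T);H^{1/2}(\partial\Omega)),$$
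$$X_D:=L^2((0,T);H^{-1/2}(\partial D)).$$
For $f\in X$, the \textit{forward problem}
$$
\left\{\begin{array}{l}
(\partial_t-\Delta)u=0\ \mbox{ in }E_T,\\
\partial_\nu u=f\ \mbox{ on }(\partial\Omega)_T,\quad \partial_\nu u=0\ \mbox{ on }(\partial D)_T,\\
u=0\ \mbox{ at }t=0
\end{array}\right.
$$
has the weak form $P_Eu=f$, and so has a unique solution $u^f\in W(E)$. The Neumann-to-Dirichlet map is the bounded operator $\Lambda_D:X\to Y$, $f\mapsto u^f|_{(\partial\Omega)_T}$. Replacing $E$ by $\Omega$ defines $\Lambda_\emptyset$.

\medskip
{\bf Inverse Problem:} Given $\Lambda_D$, find the set $D$.

\medskip
The method solves $Fg=\Gamma^0_{(y,s)}$ approximately on $(\partial\Omega)_T$, where $F:=\Lambda_D-\Lambda_\emptyset$ and $\Gamma^0_{(y,s)}$ is the Neumann Green function of $\Omega$ with pole $(y,s)$. The proof in \cite{HNW} factors $F=-AH$ and shows that each factor has dense range. For $H$ this takes a boundary integral equation, an exterior uniqueness theorem and a jump relation, and the later treatment in \cite{NW15} follows the same route. The blowup is then obtained by two different arguments: an $H^{-1/2}$ estimate in boundary coordinates for $y\in D$, and Tikhonov regularization with Picard's theorem for $y\notin D$. The range characterization in \cite{GNW} also relies on heat potentials, together with a coercivity estimate in anisotropic spaces.

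Two observations remove these steps. First, the theorem needs only the denseness of the range of $F$ itself, and by reciprocity this follows from the injectivity of $F$. Second, the Green function depends continuously on $y$ as an element of $Y$, so the blowup from inside $D$ follows from the same contradiction as the blowup outside.

The tools have well known precedents. The factorization, and the use of unique continuation to reach the pole, come from \cite{HNW} and are proved again below. Passing from injectivity to dense range by reciprocity is classical for the far field operator (\cite{CKr}). Pairings with reversed time appear in Gurtin's work (\cite{Gurtin}), and time reversal is used in \cite{GNW} to symmetrize the present problem. Weak compactness is a standard way to treat exterior sampling points in scattering theory (\cite{AH}, \cite{MSY}).

Section 2 contains the entire proof. The Appendix, which is not needed for the theorem, shows that the same tools also produce the particular densities used in \cite{HNW} for $y\in D$, with an explicit rate of blowup.

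\section{Justification of the linear sampling method}

We use the following operators.
\begin{itemize}
\item For $g\in X$, let $Sg:=P_\Omega^{-1}g$ be the temperature in the absence of cavities, and let $Hg:=\partial_\nu Sg|_{(\partial D)_T}$.
\item For $h\in X_D$, let $z^h:=P_E^{-1}(-h)$ and $Ah:=z^h|_{(\partial\Omega)_T}$. Thus $\partial_\nu z^h=h$ on $(\partial D)_T$ and $\partial_\nu z^h=0$ on $(\partial\Omega)_T$. The minus sign appears because $\nu$ points into $E$ on $\partial D$.
\end{itemize}
The operator $A:X_D\to Y$ is bounded by (I). Continue $Sg$ by zero for $t<0$, and with zero flux for $t>T$. Then (II) shows that $Sg$ is smooth on $\Omega\times[0,T]$ and that $H:X\to X_D$ is bounded. Green's formula in $D$ gives the first of the identities
\begin{equation}\label{split}
P_D(Sg|_{D_T})=Hg,\qquad P_E(Sg|_{E_T})=g-Hg.
\end{equation}
For the second, extend the test function from $E$ to $\Omega$ and subtract the first from $P_\Omega Sg=g$. Hence $P_E(u^g-Sg)=Hg$, that is, $u^g-Sg=-z^{Hg}$ in $E_T$. Taking traces yields
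\begin{equation}\label{fact}
F=-AH.
\end{equation}

Fix $s\in(0,T)$. For $y\in\Omega$ let
$$\Gamma_y(x,t):=\left\{\begin{array}{ll}(4\pi(t-s))^{-n/2}\exp\Big(-\dfrac{|x-y|^2}{4(t-s)}\Big),&t>s,\\[1mm]0,&t\le s.\end{array}\right.$$
The Neumann Green function is
$$\Gamma^0_{(y,s)}=\Gamma_y-R_y,\qquad R_y:=S\big(\partial_\nu\Gamma_y|_{(\partial\Omega)_T}\big),$$
and we denote its trace on $(\partial\Omega)_T$ by $\gamma_y$. Since $\Gamma_y(x,t)$ is smooth in $(x,t,y)$ for $x\ne y$, both $R_y\in W(\Omega)$ and $\gamma_y\in Y$ depend continuously on $y\in\Omega$.

Finally, for a Hilbert space $V$ we pair $\ell\in L^2((0,T);V^*)$ with $v\in L^2((0,T);V)$ by
$$[\ell,v]:=\int_0^T\langle\ell(t),v(T-t)\rangle\,dt.$$
The first lemma records reciprocity and unique continuation.

\begin{lemma}\label{basic}
{\rm(a)} $[P_Uu,v]=[P_Uv,u]$ for all $u,v\in W(U)$.

{\rm(b)} Let $I\subset(0,T)$ be an open interval. If $u\in L^2_{\rm loc}(I;H^1(E))$ solves the heat equation in $E\times I$ with $u=\partial_\nu u=0$ on $\partial\Omega\times I$, then $u=0$ in $E\times I$.
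\end{lemma}
{\bf Proof.} (a) The function $t\mapsto\int_Uu(x,t)v(x,T-t)\,dx$ vanishes at $t=0$ and at $t=T$. Integrating its derivative gives $[\partial_tu,v]=[\partial_tv,u]$. The gradient terms agree after the substitution $t\mapsto T-t$.

(b) The equation and the Neumann condition mean that
$$\int_{E\times I}(\nabla u\cdot\nabla\varphi-u\,\partial_t\varphi)\,dxdt=0\quad\mbox{for all }\varphi\in C_0^\infty((\mathbb R^n\setminus\overline D)\times I).$$
As $u$ has zero trace on $\partial\Omega$, its extension by zero outside $\Omega$ is therefore a distributional solution in $(\mathbb R^n\setminus\overline D)\times I$. This extension is analytic in $x$ by (II), so it vanishes by (\ref{geo}). \hfill$\Box$

\begin{lemma}\label{dense}
The operator $F:X\to Y$ is injective, and its range is dense.
\end{lemma}
{\bf Proof.} Let $Ff=0$. By (\ref{fact}), $z^{Hf}$ has zero Cauchy data on $(\partial\Omega)_T$, so it vanishes by Lemma \ref{basic}(b). Hence $Hf=0$, and then $Sf=0$ in $D_T$ by (\ref{split}) and (I). By analyticity in $x$, $Sf=0$ in $\Omega_T$, so $f=0$.

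Lemma \ref{basic}(a) with $U=E$ and with $U=\Omega$ gives
$$[f,Fg]=[g,Ff],\qquad f,g\in X.$$
Every bounded functional on $Y$ has the form $[f,\cdot\,]$ with $f\in X$. If it annihilates the range of $F$, this identity gives $Ff=0$, and so $f=0$. \hfill$\Box$

\bigskip
The next lemma applies to all approximate solutions, however they are computed.

\begin{lemma}\label{blow}
Let $y_k\in\Omega$ converge to $y\in\Omega\setminus D$, and let $g_k\in X$ satisfy $\|Fg_k-\gamma_{y_k}\|_Y\to0$. Then $\|Hg_k\|_{X_D}\to\infty$ and $\|g_k\|_X\to\infty$.
\end{lemma}
{\bf Proof.} Since $H$ is bounded, it suffices to prove the first limit. If it fails, a subsequence of $-Hg_k$ converges weakly to some $h\in X_D$. Along it, $Fg_k$ converges weakly to $Ah$ by (\ref{fact}). But $Fg_k\to\gamma_y$, so $Ah=\gamma_y$. Lemma \ref{basic}(b), applied to $z^h-\Gamma^0_{(y,s)}$ with $I=(s,T)$, now gives
$$\Gamma_y=z^h+R_y\quad\mbox{in }E\times(s,T).$$
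By (I), the right-hand side is bounded in $L^2(E)$ uniformly in $t$.

On the other hand, $y\in\overline E$ and $E$ is Lipschitz, so $|E\cap B(y,r)|\ge cr^n$ for small $r>0$, with $c>0$. On this set $\Gamma_y(x,s+r^2)\ge e^{-1/4}(4\pi r^2)^{-n/2}$. Therefore
$$\|\Gamma_y(\cdot,s+r^2)\|_{L^2(E)}\ge c'r^{-n/2}\to\infty\quad(r\to0),$$
which is a contradiction. \hfill$\Box$

\bigskip
Both parts of the theorem of \cite{HNW} follow. We begin with sampling points inside the cavities, and write $d(y):={\rm dist}(y,\partial D)$.

\begin{prop}\label{in}
Let $s\in(0,T)$ and $\varepsilon>0$. There are densities $g^y\in X$, $y\in D$, with
$$\|Fg^y-\Gamma^0_{(y,s)}\|_Y<\varepsilon$$
and
$$\lim_{y\to\partial D}\|g^y\|_X=\infty,\qquad\lim_{y\to\partial D}\|Hg^y\|_{X_D}=\infty.$$
\end{prop}
{\bf Proof.} By Lemma \ref{dense}, choose $g^y$ with $\|Fg^y-\gamma_y\|_Y<\min\{\varepsilon,d(y)\}$. Every sequence in $D$ with $d(y_k)\to0$ has a subsequence converging to a point of $\partial D\subset\Omega\setminus D$. Along this subsequence both norms tend to infinity by Lemma \ref{blow}, which proves the two limits. \hfill$\Box$

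\bigskip
For the remaining sampling points the result is as follows.

\begin{prop}\label{out}
Let $s\in(0,T)$ and $y\in\Omega\setminus D$. For all $\varepsilon,\delta>0$ there is a density $g^y_{\varepsilon,\delta}\in X$ with
$$\|Fg^y_{\varepsilon,\delta}-\Gamma^0_{(y,s)}\|_Y<\varepsilon+\delta$$
and
$$\lim_{\delta\to0}\|g^y_{\varepsilon,\delta}\|_X=\infty,\qquad\lim_{\delta\to0}\|Hg^y_{\varepsilon,\delta}\|_{X_D}=\infty.$$
\end{prop}
{\bf Proof.} By Lemma \ref{dense}, choose $g^y_{\varepsilon,\delta}$ with $\|Fg^y_{\varepsilon,\delta}-\gamma_y\|_Y<\delta$. Then apply Lemma \ref{blow} with $y_k=y$ along any sequence $\delta_k\to0$. \hfill$\Box$

\bigskip
Propositions \ref{in} and \ref{out} are Propositions 2.3 and 2.6 of \cite{HNW}, with the same norms and under weaker assumptions on the geometry.

\appendix
\section{Densities with prescribed flux on the cavities}

In the proof of Proposition \ref{in} the discrepancy shrinks as $y\to\partial D$. The proof in \cite{HNW} instead approximates the flux of the Green function on $(\partial D)_T$ to a fixed accuracy. We show here that this choice, too, can be justified without potentials. The first step is a duality argument of the type used by Lax (\cite{Lax}) for Runge approximation.

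\begin{lemma}\label{runge}
The range of $H$ is dense in $X_D$.
\end{lemma}
{\bf Proof.} Let $\phi\in L^2((0,T);H^{1/2}(\partial D))$ satisfy $[Hg,\phi]=0$ for all $g\in X$. We must show that $\phi=0$. Let $J$ denote integration in time from $0$ to $t$. It commutes with $P_\Omega$, hence with $H$, and $[Jh,\phi]=[h,J\phi]$ by Fubini's theorem. Thus $[Hg,J\phi]=[HJg,\phi]=0$ for all $g$.

Extend $\phi$ to $\tilde\phi\in L^2((0,T);H^1(D))$. Then $v:=J\tilde\phi$ lies in $W(D)$ and has trace $J\phi$. Define $w\in W(\Omega)$ by
\begin{equation}\label{w}
\langle P_\Omega w,\psi\rangle=\langle P_Dv,\psi|_D\rangle,\qquad\psi\in H^1(\Omega).
\end{equation}
Lemma \ref{basic}(a), first in $\Omega$ and then in $D$, and (\ref{split}) give
$$[g,w]=[P_\Omega w,Sg]=[P_Dv,Sg|_{D_T}]=[Hg,J\phi]=0,\qquad g\in X.$$
So $w=0$ on $(\partial\Omega)_T$. By (\ref{w}), $w$ solves the heat equation in $E_T$ with zero flux on $(\partial\Omega)_T$, and Lemma \ref{basic}(b) yields $w=0$ in $E_T$. Now (\ref{w}) says that $w|_{D_T}\in W(D)$ and $P_D(w|_{D_T})=P_Dv$. Hence $v=w|_{D_T}$. The trace of $w$ on $(\partial D)_T$ is zero, so $J\phi=0$ and $\phi=0$. \hfill$\Box$

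\bigskip
For $y\in D$ put $h_y:=\partial_\nu\Gamma^0_{(y,s)}|_{(\partial D)_T}$. By Lemma \ref{runge}, for each $\varepsilon>0$ there is $g^y\in X$ with
\begin{equation}\label{choice}
\|Hg^y+h_y\|_{X_D}<\varepsilon/\|A\|.
\end{equation}

\begin{prop}
Every $g^y$ satisfying {\rm(\ref{choice})} satisfies $\|Fg^y-\gamma_y\|_Y<\varepsilon$ and, for small $d(y)$,
$$\|H\|\,\|g^y\|_X\ge\|Hg^y\|_{X_D}\ge c\,d(y)^{-n/2}-C-\varepsilon/\|A\|,$$
where $c,C>0$ are independent of $y$ and $\varepsilon$.
\end{prop}
{\bf Proof.} The function $\Gamma_y$ is smooth on $\overline E\times[0,T]$ and vanishes at $t=0$. Green's formula and (\ref{split}) give $P_E(\Gamma_y-R_y)=-h_y$, that is,
\begin{equation}\label{rep}
\Gamma_y=z^{h_y}+R_y\quad\mbox{in }E_T.
\end{equation}
Thus $\gamma_y=Ah_y$ and $Fg^y-\gamma_y=-A(Hg^y+h_y)$, which proves the first claim.

Let $d=d(y)$ and take $x_0\in\partial D$ with $|x_0-y|=d$. On $E\cap B(x_0,d)$ we have $\Gamma_y(x,s+d^2)\ge e^{-1}(4\pi d^2)^{-n/2}$. Since $E$ is Lipschitz, the measure of this set is at least a fixed positive multiple of $d^n$. Moreover, $R_y$ is bounded in $W(\Omega)$ for $y\in\overline D$. By (\ref{rep}) and (I), there are constants $c_1,C_1>0$ such that, for small $d$,
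$$c_1d^{-n/2}\le\|\Gamma_y(\cdot,s+d^2)\|_{L^2(E)}\le C_1(\|h_y\|_{X_D}+1).$$
Together with (\ref{choice}) this gives the second claim. \hfill$\Box$

\bigskip
Letting $\varepsilon\to0$ in (\ref{choice}) and comparing with Lemma \ref{blow}, we obtain a characterization of the cavities. A point $y\in\Omega$ lies in $D$ if and only if there is a sequence $g_k\in X$ such that $Fg_k\to\gamma_y$ in $Y$ and $Hg_k$ is bounded in $X_D$.

\end{document}
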